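\documentclass[10pt,final,journal]{IEEEtran}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\wt}{\ensuremath{\mathrm{wt}}}
\newcommand{\F}{\ensuremath{\mathbb{F}}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Short Proofs for Optimal Binary One-Error-Correcting Codes
of Lengths $2^m-4$ and $2^m-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Krotov, \"Osterg{\aa}rd, and Pottonen [\emph{IEEE Trans.\ Inf.\ Theory}
{\bf 57} (2011), 6771--6779] showed that in a binary
$(2^m-3,2^{2^m-m-4},4)$ code all distances are even and the codewords
form an orthogonal array of strength $2^{m-1}-4$. Both properties are
here deduced from one inequality, which concerns a codeword and one of
its neighbors. The same authors showed that for every $m\geq 4$ some
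optimal one-error-correcting codes of lengths $2^m-4$ and $2^m-3$ are
not obtained by shortening a perfect code of length $2^m-1$. That
theorem has so far rested on a computer search. It is here proved by
hand, with a formula for the codes and an obstruction consisting of
thirteen words.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ll} codes in this paper are binary, that is, they are
subsets of $\F_2^n$. The \emph{weight} $\wt(\bv{x})$ of a word
$\bv{x}\in\F_2^n$ is its number of $1$s, and the \emph{distance}
between two words is $d(\bv{x},\bv{y})=\wt(\bv{x}+\bv{y})$. Words at
distance $1$ are \emph{neighbors}. We write $\bv{0}$ and $\bv{1}$ for
the two constant words, $\bv{e}_i$ for the $i$th unit vector, and
$\overline{\bv{x}}$ for $\bv{x}+\bv{1}$.

An $(n,M,d)$ code consists of $M$ words of length $n$, the least
distance between two of which is $d$. It is \emph{optimal} if no code
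with the same $n$ and $d$ is larger. A code is \emph{even} if all its
weights are even, and it is an \emph{even-distance code} if all its
distances are even. It forms an \emph{orthogonal array}
$\mathrm{OA}_\lambda(t,n,2)$, of \emph{strength} $t$, if any prescribed
values in any $t$ coordinates are taken by exactly $\lambda$ codewords.

To \emph{puncture} a code is to delete a coordinate, and to
\emph{extend} it is to append a parity bit. To \emph{shorten} a code is
to keep the codewords that have a chosen value in a chosen coordinate
and then delete that coordinate. A code can be \emph{lengthened} to
any code from which it arises by one or more shortenings. A code with
$d=3$ is \emph{perfect} if the balls of radius $1$ around its codewords
cover the space. The Hamming codes are linear perfect codes of length
$2^m-1$ and size $2^{2^m-m-1}$.

By a theorem of Best and Brouwer \cite{BB77}, a Hamming code remains
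optimal after up to three shortenings. Etzion and Vardy \cite{EV98}
asked whether all codes with the resulting parameters come from perfect
codes. For one shortening they do \cite{B99}, but \"Osterg{\aa}rd and
Pottonen \cite{OP11} found by computer two $(13,512,3)$ codes that do
not.

Krotov, \"Osterg{\aa}rd, and Pottonen \cite{KOP11} obtained two main
theorems on these parameters for general $m$. The central one
\cite[Theorem~2]{KOP11} states that a $(2^m-3,2^{2^m-m-4},4)$ code is
an even-distance code and an orthogonal array of large strength. It is
the basis of their computer classification for lengths $12$ and $13$.
The other \cite[Theorem~5]{KOP11} states that codes that cannot be
lengthened to perfect codes exist for all $m\geq 4$.

The aim of this paper is to give short, self-contained proofs of both
theorems. The first is proved in Section~\ref{sect:prop} and the second
in Section~\ref{sect:lengthen}. The two sections are independent, and
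each includes an account of the earlier proof and of the ideas
borrowed. The classification is neither reproved nor used.

\section{Distances and Strength}

\label{sect:prop}

The proof in \cite{KOP11} has three stages. The linear programming
argument of \cite{BB77} first settles the case of even-distance codes.
A hypothetical code with weights of both parities is then turned into
$n$ even-distance codes, which are compared to show that its even part
and its odd part are both orthogonal arrays. Finally, a second
computation with the MacWilliams transform shows that these parts are
too large. Later work quotes the result \cite{K12} or carries the first
stage over to even multifold packings \cite{KP21}.

We keep the polynomial of \cite{BB77,KOP11}, which appears below as
$\theta^2-4$, with $\theta$ an eigenvalue of the folded cube. (A
packing bound for general graphs with eigenvalues bounded away from
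zero is given in \cite{KP21}, and the spectral description of strength
is due to Delsarte \cite{D73}.) The new point is to make the estimate
at a codeword and one of its neighbors together. The resulting
inequality (\ref{eq:edge}) needs no assumption on parities, and it
gives both the strength and the evenness. The auxiliary codes and the
second computation thereby disappear.

For a real function $h$ on $\F_2^n$, let
\[
\hat h(\bv{u})=\sum_{\bv{x}}(-1)^{\bv{u}\cdot\bv{x}}h(\bv{x}).
\]
We use the inversion formula and Parseval's identity,
\begin{align*}
h(\bv{x})&=2^{-n}\sum_{\bv{u}}(-1)^{\bv{u}\cdot\bv{x}}\hat h(\bv{u}),\\
\sum_{\bv{x}}f(\bv{x})h(\bv{x})&=2^{-n}\sum_{\bv{u}}\hat f(\bv{u})\hat h(\bv{u}),
\end{align*}
and the fact that translating the argument of $h$ by $\bv{a}$
multiplies $\hat h(\bv{u})$ by $(-1)^{\bv{u}\cdot\bv{a}}$. In
particular, the operator $B$ defined by
\[
(Bh)(\bv{x})=h(\overline{\bv{x}})+\sum_{i=1}^n h(\bv{x}+\bv{e}_i)
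\]
multiplies $\hat h(\bv{u})$ by
\[
\theta(\bv{u})=(-1)^{\wt(\bv{u})}+n-2\wt(\bv{u}).
\]
If $n\equiv 1\pmod 4$, then $\theta(\bv{u})\equiv 2\pmod 4$ for both
parities of $\wt(\bv{u})$, so $\theta(\bv{u})^2\geq 4$.

\begin{theorem}
\label{thm:main}
Let\/ $C$ be an\/ $(n=2^m-3,M=2^{2^m-m-4},4)$ code. Then\/ $C$ forms
an\/ $\mathrm{OA}_\lambda(t,n,2)$, where\/ $t=2^{m-1}-4$ and\/
$\lambda=2^{2^{m-1}-m}$, and all distances in\/ $C$ are even.
\end{theorem}

\begin{IEEEproof}
Note that $m\geq 3$, $M=2^{n-1}/(n+3)$, and $t=(n-5)/2$. Let $f$ be the
indicator function of $C$, let $N_i(\bv{x})$ be the number of codewords
at distance $i$ from $\bv{x}$, and let $g=B^2f-4f$. Then
$\hat g=(\theta^2-4)\hat f$, and expanding $B^2$ gives
\[
g=(n-3)N_0+2N_2+2N_{n-1}.
\]

For every $\bv{c}\in C$ and every coordinate $j$, we have
\begin{equation}
\label{eq:edge}
g(\bv{c})+g(\bv{c}+\bv{e}_j)\leq n-1.
\end{equation}
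Indeed, $\bv{c}$ is the only codeword within distance $3$ of $\bv{c}$,
so the terms with $N_0$ and $N_2$ add up to $n-3$. The terms with
$N_{n-1}$ count codewords among the neighbors of $\overline{\bv{c}}$
and of $\overline{\bv{c}}+\bv{e}_j$. These $2n$ distinct words are
within distance $3$ of each other, so at most one of them is in $C$.

Summing (\ref{eq:edge}) over $\bv{c}\in C$ and applying Parseval's
identity, we get
\[
2^{1-n}\sum_{\bv{u}:\,u_j=0}(\theta(\bv{u})^2-4)\hat f(\bv{u})^2
\leq (n-1)M.
\]
All terms are nonnegative, and $\bv{u}=\bv{0}$ alone contributes
$2^{1-n}(n-1)(n+3)M^2=(n-1)M$. Hence the other terms vanish. As $j$ is
arbitrary,
\begin{equation}
\label{eq:vanish}
\hat g(\bv{u})=(\theta(\bv{u})^2-4)\hat f(\bv{u})=0
\quad\mbox{for }\bv{u}\neq\bv{0},\bv{1}.
\end{equation}

If $1\leq\wt(\bv{u})\leq t$, then $\theta(\bv{u})\geq 4$, and
(\ref{eq:vanish}) gives $\hat f(\bv{u})=0$. The number of codewords
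that agree with a word $\bv{a}$ on a set $T$ of $t$ coordinates is
therefore
\[
2^{-t}\sum_{\mathrm{supp}(\bv{u})\subseteq T}
(-1)^{\bv{u}\cdot\bv{a}}\hat f(\bv{u})=2^{-t}M=\lambda.
\]

By (\ref{eq:vanish}) and the inversion formula, $g(\bv{x})$ depends
only on the parity of $\wt(\bv{x})$. If two codewords $\bv{c},\bv{c}'$
were at odd distance, then (\ref{eq:edge}) would give
\[
2(n-3)\leq g(\bv{c})+g(\bv{c}')=g(\bv{c})+g(\bv{c}+\bv{e}_1)\leq n-1,
\]
so $n=5$. But a $(5,2,4)$ code has only the distance $4$.
\end{IEEEproof}

\section{Codes That Cannot Be Lengthened}

\label{sect:lengthen}

We first recall how the second theorem was proved. We then define a
family of codes of length $6$, exhibit the obstruction, and assemble
codes of all the required lengths.

\subsection{Earlier Work}

The proof in \cite{KOP11} starts from codes of lengths $12$ and $13$
that are shown by computer not to be shortened perfect codes of length
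$15$. Switching places such a code in a partition of the space, and the
partition is used in a product construction. The conclusion is
transferred to the product by a criterion: a code with the parameters
of a triply-shortened perfect code is one if and only if its conflict
graph is $3$-colorable. (The analogue for two shortenings is in
\cite{K10}.) Both directions of the criterion are used, and the harder
one depends on the distance distribution of the codes in
Theorem~\ref{thm:main} and on \cite{B99}.

We retain the idea of coloring but need only its immediate direction,
since we display a subgraph that is not $3$-colorable. No computer
result, switching, or partition is required. The subgraph is a chain of
rhombi as in the Moser spindle \cite{MM61}; forced equalities of colors
are also used for quaternary codes in \cite{SWK22}. Families of short
codes with the disjointness property of Lemma~\ref{lem:family} are
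known from the structure theory of perfect codes \cite{HK11}, and the
passage to larger lengths is a variant of the constructions of Phelps
\cite{P84} and Mollard \cite{M86}.

The formula (\ref{eq:D}) below was derived from the generators listed
for the second code in \cite{OP11}, and no new code of length $13$ is
claimed. What is added is the description, together with an easily
checked reason why the code cannot be lengthened. Such a reason was
asked for in \cite{OP11}.

\subsection{A Family of Short Codes}

Consider the following matrices over $\F_2$:
\[
Q=\begin{bmatrix}
1\,0\,0\,1\,0\,1\,1\\
0\,1\,0\,1\,1\,1\,0\\
0\,0\,1\,0\,1\,1\,1
\end{bmatrix},\qquad
P=\begin{bmatrix}
1\,1\,1\,0\,1\,0\,0\\
0\,1\,1\,1\,0\,1\,0\\
0\,0\,1\,1\,1\,0\,1
\end{bmatrix}.
\]
The product $Q^{\top}P$ is the circulant matrix with first row
$1110100$. Its diagonal entries are $1$, and for $i\neq j$ exactly one
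of its entries $(i,j)$ and $(j,i)$ is $1$. Consequently,
\begin{equation}
\label{eq:form}
(Q\bv{v})\cdot(P\bv{v})=1\quad\mbox{if }\wt(\bv{v})\in\{1,2\}.
\end{equation}

For $\bv{v}\in\F_2^7$, put $\bv{q}=Q\bv{v}$, $\bv{p}=P\bv{v}$, and
\begin{equation}
\label{eq:r}
\bv{r}=\bv{p}+(q_2q_3,\,q_3q_1,\,q_1q_2).
\end{equation}
Let $D_{\bv{v}}\subseteq\F_2^6$ consist of the four words
\begin{equation}
\label{eq:D}
\begin{aligned}
\bv{z}_0&=(\bar q_1,\bar q_1\mid\bar q_2,\bar q_2\mid\bar q_3,\bar q_3),\\
\bv{z}_1&=(q_1,q_1\mid r_2,\bar r_2\mid\bar r_3,r_3),\\
\bv{z}_2&=(\bar r_1,r_1\mid q_2,q_2\mid r_3,\bar r_3),\\
\bv{z}_3&=(r_1,\bar r_1\mid\bar r_2,r_2\mid q_3,q_3).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:family}
Each\/ $D_{\bv{v}}$ is an even\/ $(6,4,4)$ code. If\/
$d(\bv{v},\bv{v}')\in\{1,2\}$, then\/ $D_{\bv{v}}$ and\/ $D_{\bv{v}'}$
are disjoint.
\end{lemma}

\begin{IEEEproof}
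In the four words (\ref{eq:D}), the three pairs of coordinates have
parities $000$, $011$, $101$, and $110$, respectively. Any two of the
words are complementary in one pair and have opposite parities in the
other two, so their distance is $2+1+1$.

Suppose that $D_{\bv{v}}$ and $D_{\bv{v}'}$ share a word. By its
parities, it has the same index $i$ in both codes. Let
$\bv{a}=Q(\bv{v}+\bv{v}')$ and $\bv{b}=P(\bv{v}+\bv{v}')$. By
(\ref{eq:form}), it suffices to show that $\bv{a}\cdot\bv{b}=0$. If
$i=0$, then $\bv{a}=\bv{0}$. If $i=1$, then $\bv{v}$ and $\bv{v}'$ have
the same $q_1$, $r_2$, and $r_3$. Thus $a_1=0$, and (\ref{eq:r}) gives
$b_2=q_1a_3$ and $b_3=q_1a_2$. Hence
\[
\bv{a}\cdot\bv{b}=q_1a_2a_3+q_1a_3a_2=0.
\]
The cases $i=2,3$ follow by permuting the indices cyclically.
\end{IEEEproof}

\subsection{Thirteen Words}

Let $E_{\bv{v}}$ be the code obtained by shortening $D_{\bv{v}}$ with
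respect to $0$ in the first coordinate. In Table~\ref{tab:words}, this
code is evaluated for seven words $\bv{v}$. Each $\bv{v}$ is written as
its support, so that $24$ stands for $0101000$. The last column refers
to the odd-weight words
\[
\bv{a}=10101,\quad \bv{b}=01011,\quad \bv{x}=00001,\quad \bv{y}=10011.
\]
Every word $\bv{w}$ in the last column is at distance $3$ from both
words of the code $E_{\bv{v}}$ in its row. Let $X\subseteq\F_2^{12}$ be
the set of the thirteen words $(\bv{v},\bv{w})$ given by the table.

\begin{table}[htbp]
\caption{The words $(\bv{v},\bv{w})$ of $X$}
\label{tab:words}
\begin{center}
\begin{tabular}{lccccl}\hline
$\bv{v}$ & $\bv{q}$ & $\bv{p}$ & $\bv{r}$ & $E_{\bv{v}}$ & $\bv{w}$\\\hline
$\emptyset$ & 000 & 000 & 000 & 00110, 11000 & $\bv{a},\bv{b},\bv{x},\bv{y}$\\
2346 & 010 & 000 & 000 & 00110, 11000 & $\bv{a},\bv{b},\bv{x},\bv{y}$\\
24   & 100 & 101 & 101 & 01111, 10010 & $\bv{a}$\\
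27   & 111 & 111 & 000 & 00000, 11011 & $\bv{a}$\\
2467 & 110 & 110 & 111 & 00011, 11110 & $\bv{a}$\\
23   & 011 & 001 & 101 & 00101, 11110 & $\bv{b}$\\
26   & 101 & 100 & 110 & 01100, 10001 & $\bv{b}$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}
\label{lem:color}
The graph on\/ $X$ whose edges join words at distance\/ $2$ is not\/
$3$-colorable.
\end{lemma}

\begin{IEEEproof}
In a proper $3$-coloring, two vertices that are both joined to both
ends of an edge have the same color. This applies to each two
consecutive terms of the sequence
\[
(2467,\bv{a}),\ (\emptyset,\bv{a}),\ (\emptyset,\bv{b}),\
(2346,\bv{b}),\ (2346,\bv{a}),
\]
the four edges being, in this order,
\[
\begin{array}{ll}
\{(24,\bv{a}),(27,\bv{a})\},&
\{(\emptyset,\bv{x}),(\emptyset,\bv{y})\},\\[2pt]
\{(23,\bv{b}),(26,\bv{b})\},&
\{(2346,\bv{x}),(2346,\bv{y})\}.
\end{array}
\]
The first and the last term would thus have the same color, although
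they are at distance $2$.
\end{IEEEproof}

\subsection{Codes of Lengths $2^m-4$ and $2^m-3$}

For $m=4$, the two codes in the following proof are simply
$\{(\bv{v},\bv{z}):\bv{z}\in D_{\bv{v}}\}$ and
$\{(\bv{v},\bv{z}):\bv{z}\in E_{\bv{v}}\}$. For larger $m$, blocks of
length $8$ are appended.

\begin{theorem}
\label{thm:nonshortened}
For every\/ $m\geq 4$, there exist a\/ $(2^m-3,2^{2^m-m-3},3)$ code and
a\/ $(2^m-4,2^{2^m-m-4},3)$ code, neither of which can be lengthened to
a perfect code of length\/ $2^m-1$.
\end{theorem}

\begin{IEEEproof}
Let $k=2^{m-3}-1$, and let $H$ be the Hamming code of length $k$ and
size $2^{k-m+3}$, with $H=\{0\}$ when $m=4$. Let $\pi$ denote weight
modulo $2$, and let $\bv{u}^*$ denote $\bv{u}$ without its last
coordinate. Define $C$ to be the set of all words
\[
(\bv{v},\bv{z},\bv{u}_2,\ldots,\bv{u}_k)\in
\F_2^7\times\F_2^6\times(\F_2^8)^{k-1}
\]
such that
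\begin{gather}
(\pi(\bv{z}),\pi(\bv{u}_2),\ldots,\pi(\bv{u}_k))\in H,
\label{eq:outer}\\
\bv{z}+\pi(\bv{z})\bv{e}_6\in D_{\bv{s}},\quad\mbox{where }
\bv{s}=\bv{v}+\bv{u}_2^*+\cdots+\bv{u}_k^*.
\label{eq:inner}
\end{gather}
The length of $C$ is $8k+5=2^m-3$. A codeword is specified by a word of
$H$, arbitrary words $\bv{v},\bv{u}_2^*,\ldots,\bv{u}_k^*$, and a word
of $D_{\bv{s}}$, so
\[
|C|=2^{k-m+3}\cdot 2^{7k}\cdot 4=2^{2^m-m-3}.
\]
Let $C_0$ be obtained by shortening $C$ with respect to $0$ in the
first coordinate of $\bv{z}$. Exactly two of the four words
(\ref{eq:D}) begin with $0$, so $|C_0|=|C|/2$.

Suppose that two words of $C$ are at distance $1$ or $2$. Their parity
vectors (\ref{eq:outer}) are within distance $2$ and therefore equal.
Hence the two words differ in just one of the blocks
$\bv{v},\bv{z},\bv{u}_2,\ldots,\bv{u}_k$. If this block is $\bv{z}$,
then (\ref{eq:inner}) gives two words of one code $D_{\bv{s}}$ at
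distance $2$. Otherwise, it gives a common word of $D_{\bv{s}}$ and
$D_{\bv{s}'}$ with $d(\bv{s},\bv{s}')\in\{1,2\}$. Both contradict
Lemma~\ref{lem:family}. Thus $C$ and $C_0$ have minimum distance at
least $3$. It is exactly $3$, as the codewords $(\bv{0},000110)$ and
$(\bv{e}_1,001111)$, padded with zeros, show.

Next, pad the words of $X$ with zeros to length $2^m-4$. We claim that
none of them is within distance $1$ of $C_0$. Such a word
$(\bv{v},\bv{w},\bv{0},\ldots,\bv{0})$ has parity vector
$(1,0,\ldots,0)$. The parity vector of a codeword within distance $1$
would lie in $H$ and have weight at most $2$, so it would be zero. That
codeword would then be $(\bv{v},\bv{z},\bv{0},\ldots,\bv{0})$ with
$\bv{z}\in E_{\bv{v}}$ and $d(\bv{z},\bv{w})=1$, whereas this distance
is $3$ by Table~\ref{tab:words}.

Finally, suppose that $C_0$ can be lengthened to a perfect code $R$ of
length $2^m-1$. After permuting coordinates and translating $R$, we
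have $C_0=\{\bv{c}:\bv{c}000\in R\}$. For $\bv{h}\in X$, the word
$\bv{h}000$ is within distance $1$ of a unique word of $R$. By the
claim, that word does not end in $000$, so it is $\bv{h}100$,
$\bv{h}010$, or $\bv{h}001$. Color $\bv{h}$ by this ending. Since $R$
has minimum distance $3$, words of $X$ at distance $2$ get different
colors, contrary to Lemma~\ref{lem:color}. So $C_0$ cannot be
lengthened to such a code, and neither can $C$, of which $C_0$ is a
shortening.
\end{IEEEproof}

\begin{corollary}
The extensions of the two codes in Theorem~\ref{thm:nonshortened}
cannot be lengthened to extended perfect codes of length\/ $2^m$.
\end{corollary}

\begin{IEEEproof}
Otherwise, puncturing in the coordinate of the added parity bit would
give a lengthening of $C$ or $C_0$ to a perfect code of length $2^m-1$.
\end{IEEEproof}

\end{document}
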